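\documentclass[10pt]{amsart}
\usepackage{amssymb,latexsym,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{dfn}[equation]{Definition}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\def\g{\mathfrak{g}}
\def\t{\tilde}
\def\a{\alpha}
\def\b{\beta}
\def\c{\gamma}
\def\l{\lambda}
\def\w{\omega}
\def\II{\mathit{II}}
\def\ini{\operatorname{in}}
\def\gr{\operatorname{gr}}
\begin{document}
\title[Homogeneous varieties at order two]{The adjoint variety of
$\mathrm{SL}_{m+1}\C$ and the long root homogeneous varieties at order two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the varieties that have the second fundamental form of the adjoint
variety of $\mathrm{SL}_{m+1}\C$, $m\ge3$. The adjoint variety is the only one
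whose asymptotic directions span a contact distribution. We prove a similar
characterization for the minimally embedded $G/P$ attached to a long simple
root, and determine their exact order of rigidity.
\end{abstract}
\maketitle

The first main result of this paper is Theorem \ref{thm:SL}. It strengthens
Robles's theorem \cite{R06} that the adjoint variety of $\mathrm{SL}_{m+1}\C$
is rigid to order three. For $m\ge3$, a variety with the same second
fundamental form is either a hyperplane section of the Segre variety
$\P^m\times\P^m$, or is swept out by a one-parameter family of Segre varieties
$\P^{m-1}\times\P^{m-1}$. The rank of one $(m-1)\times(m-1)$ matrix decides
which. So all the third-order equations imposed in \cite{R06} may be replaced by
the nonvanishing of a single determinant.

The second main result is Theorem \ref{thm:GP}. Let $X=G/P\subset\P V$ be the
minimal embedding attached to a long simple root, other than a projective space
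or a quadric. Then $X$ is the only linearly nondegenerate variety in $\P V$
with its second fundamental form whose asymptotic directions span a bracket
generating distribution. This yields the exact order of rigidity of $X$
(Theorem \ref{thm:order}), where Landsberg and Robles \cite{LR13} had an upper
bound. Among nondegenerate varieties, order three suffices for every classical
group.

Both proofs start from one identity, which expresses the symmetry of the Fubini
cubic. The first continues by a flat degeneration, the second by Lie algebra
cohomology. The sections are as follows.
\begin{itemize}
\item[\S\ref{sec:prelim}] The identity is derived, and the asymptotic
 distribution is defined.
\item[\S\ref{sec:rigidity}] Rigidity is defined and earlier work is described.
\item[\S\ref{sec:SL}] The hyperplane sections of the Segre variety are
 introduced, and Theorem \ref{thm:SL} is stated.
\item[\S\ref{sec:proofSL}] The proof of Theorem \ref{thm:SL} is given.
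\item[\S\ref{sec:GP}] The results on long root varieties are stated.
\item[\S\ref{sec:proofGP}] These results are proven.
\item[\S\ref{sec:conclusions}] Some questions are left open.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We work in the holomorphic category. Throughout, $Y$ is a connected, locally
closed, $n$-dimensional submanifold of a projective space, for example the
smooth locus of a variety. We shrink $Y$ whenever convenient; this changes
neither its linear span nor its Zariski closure $\overline Y$. A hat denotes the
cone over a subset of projective space.

In a suitable affine chart centered at a given point, $Y$ is a graph,
parametrized by
\[
 f(\zeta)=(1,\zeta,F(\zeta)),\qquad \zeta\in\C^n,\quad F(0)=0,\quad F'(0)=0 .
\]
Up to sign, the derivatives $F^{(k)}(0)$ are the Fubini forms $F_k$ in the
corresponding frame \cite{IL03,R06}. At each $p\in Y$ the components of $F''$
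span the linear system of quadrics $|\II_{Y,p}|$. Its base locus
$\cC_{2,p}\subset\P T_pY$ is the set of \emph{asymptotic directions}, and
$\cC_{3,p}\subset\cC_{2,p}$ is the subset on which the cubic $F'''$ also
vanishes.

\subsection{A field of frames on $Y$}
Fix a homogeneous variety $X$. Let $T$ and $N$ be its tangent and normal spaces
at a base point, and let $\II:S^2T\to N$ be its second fundamental form. We say
that \emph{$Y$ has the second fundamental form of $X$} if, for every $p\in Y$,
some isomorphism $\varphi_p:T\to T_pY$ identifies $|\II|$ with $|\II_{Y,p}|$.
Nothing is assumed about the codimension of $Y$.

Orbit maps are submersions, so locally $\varphi$ may be chosen holomorphic. Each
$u\in T$ then gives a vector field $\t u=\varphi u$, and
$F''(\t u,\t w)=\psi\,\II(u,w)$, where $\psi_p$ is an injective linear map on
$\II(S^2T)$. Let $\partial$ be the flat connection of the coordinates $\zeta$,
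and define $A:Y\to\mathrm{Hom}(T,\mathrm{End}\,T)$ by
$\partial_{\t u}\t w=\varphi(A(u)w)$. Then
\begin{equation}\label{eqn:bracket}
 [\t u,\t w]=\varphi\bigl(A(u)w-A(w)u\bigr).
\end{equation}
Suppose that $\II(v,w)=0$. Differentiating $f$ twice, and differentiating
$F''(\t v,\t w)=0$ once, we find
\begin{eqnarray}
 \t v\,\t w f&=&\varphi(A(v)w)\,f ,\label{eqn:second}\\
 F'''(\t u,\t v,\t w)&=&-\psi\bigl\{\II(A(u)v,w)+\II(v,A(u)w)\bigr\}.
 \label{eqn:third}
\end{eqnarray}
If also $\II(v,v)=0$, then (\ref{eqn:third}) computes $F'''(\t v,\t v,\t w)$ in
two ways. Comparing them gives
\begin{equation}\label{eqn:key}
 \II\bigl(A(v)v,\,w\bigr)=\II\bigl(v,\,2A(w)v-A(v)w\bigr)
 \qquad\hbox{if }\ \II(v,v)=\II(v,w)=0 .
\end{equation}
This use of the symmetry of $F_3$ is classical; compare the Bertini theorems in
\cite{L08}.

\subsection{The asymptotic distribution}
Let $D_p\subset T_pY$ be the span of $\widehat\cC_{2,p}$. These spaces form the
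\emph{asymptotic distribution} $D$. The Lie bracket induces its \emph{Levi form}
$\bigwedge^2D\to TY/D$. We call $D$ \emph{bracket generating} if iterated
brackets of its sections span the tangent space at some point, and hence at a
general point.

\begin{lem}\label{lem:jets}
Let $Y$ have the second fundamental form of $X$. Suppose that, in suitable
charts, $Y$ at $p$ and $X$ at its base point have the same Taylor polynomial of
degree $k\ge3$. Then their Levi forms at these points coincide, and so do the
spans of the brackets of length at most $k-1$ of sections of $D$.
\end{lem}

\begin{proof}
The two functions $F''$ have the same $(k-2)$-jet. On the
$\mathrm{GL}_n\C$-orbit of $|\II|$, the span of the base locus depends
holomorphically on the linear system. So the two distributions have local frames
with the same $(k-2)$-jets. These jets determine the brackets in question.
\end{proof}

\section{Griffiths--Harris rigidity}\label{sec:rigidity}

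\begin{dfn}
Let $X\subset\P V$ be homogeneous. A submanifold $Y\subset\P V$ agrees with $X$
to order $k$ if, at each point of an open subset of $Y$, there are charts in
which $Y$ and $X$ have the same Taylor polynomial of degree $k$. If this forces
$\overline Y$ to be projectively equivalent to $X$, then $X$ is rigid to order
$k$. If such $Y$ have infinitely many projective moduli, then $X$ is flexible at
order $k$.
\end{dfn}

\noindent
Inside $\P V$, agreeing with $X$ to order two is the same as having its second
fundamental form on an open set.

\subsection{Previous rigidity results}

\subsubsection{Compact Hermitian symmetric spaces}\label{sec:chss}
Landsberg \cite{L99} proved that a submanifold of any projective space with the
second fundamental form of the Segre variety $\P^a\times\P^b$, $a,b\ge2$, is an
open subset of such a Segre variety. Hwang and Yamaguchi \cite{HY03} proved that
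a minimally embedded irreducible compact Hermitian symmetric space, other than a
projective space or a quadric, is rigid to the order given by its rank.
Landsberg \cite{L08} observed that second-order data then suffice, provided that
$Y$ is linearly nondegenerate and of the correct codimension. This is the
Hermitian case of Theorem \ref{thm:GP}.

\subsubsection{Adjoint varieties}
Robles \cite{R06} proved third-order rigidity for $\mathfrak{sl}_{m+1}$,
$m\ge2$. Landsberg and Robles \cite{LR12} extended it to every simple
$\g\ne\mathfrak{sl}_2$. Apart from some small cases and the symplectic algebras,
they deduce it from the rigidity of a filtered differential system, which they
place between orders two and three. Order two does not suffice, as a quadratic
graph with the same second fundamental form shows \cite{LM02}. For
$\mathfrak{sl}_3$, flexibility at order two is proven in \cite{LR12}. For the
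larger non-symplectic algebras, that graph is the only example recorded there.

\subsubsection{General homogeneous varieties}
The upper bound of \cite{LR13} is recalled in \S\ref{sec:GP}. Doubrov, Machida
and Morimoto \cite{DMM21} prove rigidity for maps of filtered manifolds whose
graded symbol is assumed to be that of the model. Fu and Hwang \cite{FH26} study
such symbols for submanifolds with a given contact structure. In the present
paper the symbol is not assumed: it is deduced from the second fundamental form.
Theorem \ref{thm:GP} is also a local, extrinsic counterpart of the theorems of
Mok \cite{M08} and Hong and Hwang \cite{HH08}, which recognize the long root
varieties among Fano manifolds of Picard number one. We do not assume that $Y$
is compact, or that it contains any lines.

\section{The hyperplane sections of the Segre variety}\label{sec:SL}

Let $m\ge2$, and let $\Phi$ be a bilinear form of rank $r\ge2$ on
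$\C^{m+1}\times\C^{m+1}$. Set
\[
 X_r=\{\Phi(a,b)=0\}\subset\P^m\times\P^m .
\]
The Segre embedding realizes $X_r$ as an irreducible variety spanning
$\P^{m^2+2m-1}$. It is smooth only for $r=m+1$, and $X_{m+1}$ is the adjoint
variety of $\mathrm{SL}_{m+1}\C$.

Take a point $([a],[b])\in X_r$ with $\Phi(a,\cdot)\ne0\ne\Phi(\cdot,b)$. There
are homogeneous coordinates $(a_0,x,s)$ and $(b_0,y,t)$, with $x,y\in\C^{m-1}$,
in which the point is the origin of the chart $a_0=b_0=1$ and
\begin{equation}\label{eqn:Phi}
 \Phi=a_0t-sb_0-\Lambda(x,y),\qquad \operatorname{rank}\Lambda=r-2 .
\end{equation}
On this chart $(x,y,s)$ are coordinates, and $t=s+\Lambda(x,y)$. The ambient
affine functions are spanned by $1$, $x_i$, $y_j$, $s$, $x_iy_j$, $x_it$,
$sy_j$, $st$. Thus, whatever the value of $r$,
\[
 |\II|=\langle x_iy_j,\ x_is,\ y_js,\ s^2\rangle,\qquad \dim|\II|=m^2 .
\]
Equivalently, $T=T_1\oplus T_2\oplus\C$ with $\dim T_i=m-1$, and
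\begin{equation}\label{eqn:kerII}
 \ker\II=S^2T_1\oplus S^2T_2 .
\end{equation}

If $Y$ has this second fundamental form, then locally $D=D_1\oplus D_2$ with
$D_i=\varphi(T_i)$. Let $\rho(Y)$ be the rank, at a general point, of the
component
\[
 D_1\times D_2\to TY/D
\]
of the Levi form. On $X_r$ the $D_i$ are spanned by the fields
$\partial_{x_i}-\sum_j\Lambda_{ij}y_j\partial_s$ and $\partial_{y_j}$. Their
brackets are $\Lambda_{ij}\partial_s$, so $\rho(X_r)=r-2$.

\begin{thm}\label{thm:SL}
Let $Y^{2m-1}$, $m\ge2$, be a submanifold of a projective space of any
dimension, with the second fundamental form of the adjoint variety of
$\mathrm{SL}_{m+1}\C$. If $m=2$, assume also that $\cC_{3,p}=\cC_{2,p}$ for all
$p\in Y$. Set $\rho=\rho(Y)$.
\begin{itemize}
\item[(a)] If $\rho>0$, then $Y$ spans a $\P^{m^2+2m-1}$, and $\overline Y$ is
 projectively equivalent to $X_{\rho+2}$. In particular, $\overline Y$ is the
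 adjoint variety if and only if $D$ is a contact distribution at some point.
\item[(b)] If $\rho=0$, then $D$ is integrable, and its leaves are open subsets
 of Segre varieties $\P^{m-1}\times\P^{m-1}$.
\end{itemize}
\end{thm}

\noindent{\it Remark.}
By Lemma \ref{lem:jets}, third-order agreement with the adjoint variety gives
$\rho=m-1$. It also gives $\cC_3=\cC_2$. So the theorem contains that of
\cite{R06}, for every $m\ge2$.
\medskip

\noindent{\it Remark.}
No hypothesis can be dropped. Every value $0<\rho\le m-1$ occurs, and
Proposition \ref{prop:flex} gives examples with $\rho=0$ that depend on
arbitrary functions. The extra condition for $m=2$ is needed because the
flexible examples of \cite{LR12} carry contact distributions.

\section{The proof of Theorem \ref{thm:SL}}\label{sec:proofSL}

We first show that $Y$ is ruled by linear spaces in two ways. When $\rho>0$, the
rulings bound the Hilbert function of $\overline Y$. The bound forces
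$\overline Y$ to degenerate flatly to $X_{\rho+2}$, and it remains to identify
the small deformations of that variety.

\subsection{The two rulings}
By (\ref{eqn:kerII}), $\II$ induces an injection $T_1\otimes(T/T_1)\to N$. For
$v,w\in T_1$, the identity (\ref{eqn:key}) therefore reads
\[
 w\otimes A(v)v=v\otimes\bigl(2A(w)v-A(v)w\bigr)
 \quad\hbox{in } T_1\otimes(T/T_1).
\]
If $m\ge3$, we may take $w$ independent of $v$, and conclude that
$A(v)v\in T_1$. If $m=2$, the same conclusion follows from $\cC_3=\cC_2$, since
$F'''(\t v,\t v,\t v)=-2\psi\,\II(A(v)v,v)$ by (\ref{eqn:third}).

The displayed equation now gives $2A(w)v-A(v)w\in T_1$. Polarizing
$A(v)v\in T_1$ gives $A(w)v+A(v)w\in T_1$. Hence $A(v)w\in T_1$ for all
$v,w\in T_1$. By (\ref{eqn:bracket}), $D_1$ is integrable. By
(\ref{eqn:second}), the span of $f$ and its derivatives along $D_1$ is constant
on each leaf. So each leaf is an open subset of a linear $\P^{m-1}$. The same
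holds for $D_2$.

\subsection{The case $\rho=0$}
Now $D$ is integrable. Let $\Sigma$ be a leaf. It contains the leaves of $D_1$
and $D_2$ that meet it, so the quadrics of $|\II_\Sigma|$ vanish on
$D_1\cup D_2$. On the other hand, $|\II_\Sigma|$ contains the restriction of
$|\II_Y|$, and this consists of all such quadrics on $D$. So $\Sigma$ has the
second fundamental form of $\P^{m-1}\times\P^{m-1}$. For $m\ge3$, Landsberg's
theorem (\S\ref{sec:chss}) applies. For $m=2$, $\Sigma$ is a doubly ruled
surface that is not a plane, hence part of a smooth quadric. This proves (b).

\subsection{Initial forms}
Assume $\rho>0$. Center the chart at a point where the rank $\rho$ is attained.
Choose $\zeta=(x,y,z)$ so that, at the origin, $D_1=\langle\partial_{x_i}\rangle$
and $D_2=\langle\partial_{y_j}\rangle$. Let $\xi_i$ and $\eta_j$ be the frames of
$D_1$ and $D_2$ with $\xi_ix_k=\delta_{ik}$ and $\eta_jy_k=\delta_{jk}$.

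Let $R_d$ be the space of restrictions to $Y$ of the polynomials of degree at
most $d$ on the ambient affine chart. Then $d\mapsto\dim R_d$ is the Hilbert
function of $\overline Y$. Each leaf of $D_1$ is open in an affine space, on
which the $x_i$ are affine coordinates with coordinate fields $\xi_i$. The
analogous statement holds for $D_2$. Therefore
\begin{equation}\label{eqn:kill}
 \xi_{i_0}\cdots\xi_{i_d}h=0=\eta_{j_0}\cdots\eta_{j_d}h
 \qquad\hbox{for all } h\in R_d .
\end{equation}

Give $x$ and $y$ weight one, and $z$ weight two. Write $\ini(h)$ for the
component of lowest weight of a power series $h$, and $\ini(R_d)$ for the span
of the $\ini(h)$, $h\in R_d$. Then $\dim\ini(R_d)=\dim R_d$. Since $z\in R_1$,
(\ref{eqn:kill}) shows that the linear part of $\xi_iz$ involves no $x_k$, and
that of $\eta_jz$ involves no $y_k$. So the components of lowest weight of
$\xi_i$ and $\eta_j$, which have weight $-1$, are
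\[
 \hat\xi_i=\partial_{x_i}+\sum_jP_{ij}\,y_j\,\partial_z ,\qquad
 \hat\eta_j=\partial_{y_j}+\sum_iQ_{ij}\,x_i\,\partial_z
\]
for some constant matrices $P$ and $Q$. The matrix $\Lambda=Q-P$ represents the
Levi form at the origin, and has rank $\rho$. Put
\[
 s=z-\sum Q_{ij}x_iy_j ,\qquad t=z-\sum P_{ij}x_iy_j .
\]
Then $t-s=\Lambda(x,y)$. This identifies $\C^{2m-1}$ with the chart $a_0=b_0=1$
of the variety $X_{\rho+2}$ defined by (\ref{eqn:Phi}). Let
$S=\C[a_0,x,s,b_0,y,t]/(\Phi)$ be its bigraded coordinate ring, which is a
domain. We regard $S_{d,d}$ as a space of polynomials on $\C^{2m-1}$.

\begin{lem}\label{lem:in}
For every $d$ we have $\ini(R_d)\subset S_{d,d}$.
\end{lem}

\begin{proof}
Let $h_0=\ini(h)$ with $h\in R_d$. Taking components of lowest weight in
(\ref{eqn:kill}), we see that any product of $d+1$ of the $\hat\xi_i$ kills
$h_0$, and so does any product of $d+1$ of the $\hat\eta_j$.

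In the coordinates $(x,y,t)$ we have $\hat\xi_i=\partial_{x_i}$. So $h_0$ is a
polynomial in $(x,y,t)$ of degree at most $d$ in $x$. Viewing $h_0$ as an element
of bidegree $(0,0)$ in $S[a_0^{-1},b_0^{-1}]$, we get
$a_0^dh_0\in S[b_0^{-1}]$. The coordinates $(x,y,s)$ give
$b_0^dh_0\in S[a_0^{-1}]$ in the same way.

Because $\Lambda\ne0$, the sequence $a_0,b_0,\Phi$ is regular in the polynomial
ring. As its terms are homogeneous, $a_0,b_0$ is a regular sequence in $S$.
Hence $S[a_0^{-1}]\cap S[b_0^{-1}]=S$, and $a_0^db_0^dh_0\in S_{d,d}$.
\end{proof}

\subsection{A flat degeneration}
The second fundamental form gives
\[
 \dim R_1\ \ge\ 1+(2m-1)+m^2\ =\ \dim S_{1,1}.
\]
By Lemma \ref{lem:in} equality holds. So $Y$ spans a $\P^M$ with
$M=m^2+2m-1$, and there is a basis $h_0,\ldots,h_M$ of $R_1$ whose initial forms
are a basis of $S_{1,1}$. Let $I$ and $I_0$ be the homogeneous ideals in
$\C[Z_0,\ldots,Z_M]$ of $\overline Y$ and $X_{\rho+2}$ with respect to these two
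bases. Give $Z_i$ the weight of $\ini(h_i)$, and let $\ini(I)$ be the ideal of
the lowest weight components of the elements of $I$.

The lowest weight component of a relation among the $h_i$ is a relation among
the $\ini(h_i)$. Thus $\ini(I)\subset I_0$. The quotient by $\ini(I)$ has Hilbert
function $\dim R_d$, and the quotient by $I_0$ has Hilbert function
$\dim S_{d,d}$. Lemma \ref{lem:in} therefore forces $\ini(I)=I_0$.

By \cite[Th.~15.17]{E95}, there is a flat family
$\mathcal Y\subset\P^M\times\C$ whose central fibre $\mathcal Y_0$ is
$X_{\rho+2}$, and whose other fibres $\mathcal Y_\tau$ are all projectively
equivalent to $\overline Y$.

\subsection{Deformations of $X_{\rho+2}$}
On $\P^m\times\P^m$ we have the exact sequences
\[
 0\to\cO(i-1,j-1)\to\cO(i,j)\to\cO_{\mathcal Y_0}(i,j)\to0 .
\]
By the K\"unneth formula, $\cO_{\mathcal Y_0}$, $\cO_{\mathcal Y_0}(1,0)$ and
$\cO_{\mathcal Y_0}(0,1)$ have no higher cohomology.

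Restrict $\mathcal Y$ to a small disc $\Delta$ about $0$. Since
$H^2(\cO_{\mathcal Y_0})=0$, the relative Picard scheme is smooth over $\Delta$,
and $\cO_{\mathcal Y_0}(1,0)$ extends to a line bundle $L_1$ on $\mathcal Y$. Put
$L_2=\cO_{\P^M}(1)\otimes L_1^{-1}$. By the vanishing of $H^1$ and base change,
the $m+1$ coordinate sections of each $L_i|_{\mathcal Y_0}$ extend to
$\mathcal Y$. After shrinking $\Delta$, they define a morphism
$\mathcal Y\to\P^m\times\P^m\times\Delta$. This is a closed embedding over $0$,
hence over a smaller disc.

For small $\tau\ne0$, the fibre $\mathcal Y_\tau$ is thus an integral
hypersurface of $\P^m\times\P^m$. By flatness it has bidegree $(1,1)$. So it is
some $X_r$ with $r\ge2$, and $\cO_{\P^M}(1)$ restricts to $\cO(1,1)$. As
$\mathcal Y_\tau$ spans $\P^M$, and $h^0(\cO_{X_r}(1,1))=M+1$, its embedding in
$\P^M$ is the standard one. Therefore $\overline Y$ is projectively equivalent
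to $X_r$. Finally $\rho=\rho(X_r)=r-2$. This proves (a). \qed

\section{The long root homogeneous varieties}\label{sec:GP}

Let $G$ be a simply connected complex simple group, and $\a$ a long simple root.
(In the simply laced case every root is long.) Let $\l$ be the corresponding
fundamental weight, $V$ the irreducible module with highest weight vector
$v_\l$, and
\[
 X=G\cdot[v_\l]\subset\P V .
\]
The \emph{degree} of a root is its coefficient on $\a$. The degree defines a
grading $\g=\g_{-\mu}\oplus\cdots\oplus\g_\mu$, where $\mu$ is the degree of the
highest root $\theta$. Let $E$ be the grading element, and $G_0$ the connected
subgroup with Lie algebra $\g_0$. Write $e_\b$ and $f_\b$ for root vectors of
$\b$ and $-\b$, and let $Z=G_0\cdot[f_\a]\subset\P\g_{-1}$.

Decompose $V=V_0\oplus\cdots\oplus V_q$, with $E$ acting on $V_k$ by $\l(E)-k$.
Let $\ell$ be the length of the osculating sequence of $X$, that is, the least
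$k$ for which the $k$-th osculating space is all of $V$.

\begin{thm}\label{thm:GP}
Assume that $X$ is neither a projective space nor a quadric. Let $Y$ be a
submanifold of a projective space, with the second fundamental form of $X$.
Suppose that the asymptotic distribution of $Y$ is bracket generating. Then the
linear span of $Y$ has dimension at most $\dim\P V$. If equality holds, then
$\overline Y$ is projectively equivalent to $X$.
\end{thm}

\begin{thm}\label{thm:order}
Assume that $X$ is neither a projective space nor a quadric.
\begin{itemize}
\item[(a)] If $Y\subset\P V$ lies in no hyperplane and agrees with $X$ to order
 $\mu+1$, then $\overline Y$ is projectively equivalent to $X$.
\item[(b)] If $X$ is not an adjoint variety, then $X$ is rigid to order $\ell$,
 and is not rigid to order $\ell-1$.
\end{itemize}
\end{thm}

\noindent{\it Remark.}
The bound of \cite{LR13} is rigidity to order $q$. It equals $2k$ for the
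Grassmannian of isotropic $k$-planes in an orthogonal space of dimension at
least $2k+3$, where $k\ge2$, and it equals $60$ for $E_8/P_4$. For nondegenerate
$Y$, part (a) lowers these numbers to $3$ and $7$. In general $\ell\le q$, and
the inequality is strict whenever $\mu>1$. Indeed $V_q$ is an irreducible
$G_0$-module, so it equals its nonzero submodule $\g_{-\mu}V_{q-\mu}$. Thus (b)
improves on \cite{LR13} in every non-Hermitian case to which it applies.
\medskip

When $\g$ is not of type $A$ or $C$, its adjoint variety is one of the varieties
$X$ above, with $\mu=\ell=2$. Let $I_2(Z)\subset S^2\g_{-1}^*$ be the space of
quadrics containing $Z$.

\begin{cor}\label{cor:adjoint}
Let $Y$ be a submanifold of a projective space, with the second fundamental form
of the adjoint variety $X$ of a simple Lie algebra not of type $A$ or $C$. If $D$
is not integrable, then $\overline Y$ is projectively equivalent to $X$. If $D$
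is integrable, then its leaves are hypersurfaces of $Y$ whose second fundamental
form is $I_2(Z)$.
\end{cor}

\begin{prop}\label{prop:flex}
The adjoint variety of a simple Lie algebra that is not of type $A_1$ or $C$ is
flexible at order two. There are examples with $D$ integrable that depend on
arbitrary functions of one variable.
\end{prop}

\section{The proofs of the results of \S\ref{sec:GP}}\label{sec:proofGP}

Identify $T$ with $\g_-=\g_{-1}\oplus\cdots\oplus\g_{-\mu}$, and $N$ with
$V/(\C v_\l+\g_-v_\l)$. Then $\II(u,w)$ is the class of $uwv_\l$. Since
$f_\a^2v_\l=0$, we have $\II(v,v)=0$ for $v\in\widehat Z$. Differentiating,
$\II(v,w)=0$ for $w\in T_v\widehat Z$. We use four known facts.
\begin{itemize}
\item[(F1)] Each $\g_{-j}$, $1\le j\le\mu$, is an irreducible $G_0$-module.
\item[(F2)] The algebra $\g_-$ is the free Lie algebra on $\g_{-1}$, modulo the
 relations $[v,w]=0$ for $v\in\widehat Z$ and $w\in T_v\widehat Z$. This is due
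 to Hwang and Mok \cite{HM02}. It also follows from Kostant's theorem
 \cite{K61}: as $\a$ is long, $H_2(\g_-)$ is generated under $G_0$ by the
 $f_\a\wedge f_{\a+\c}$, with $\c$ a simple root adjacent to $\a$.
\item[(F3)] The module $V$ is the quotient of $U(\g_-)$ by the left ideal
 generated by the $v^2$, $v\in\widehat Z$. This restates the presentation of $V$
 by the relations $f_\a^2v_\l=0$ and $f_\c v_\l=0$, for simple $\c\ne\a$
 \cite[\S21.4]{H72}.
\item[(F4)] If $\Gamma$ is an irreducible $\g$-module of lowest weight $-\nu$,
 then $E$ acts on $H^1(\g_-,\Gamma)$ by the scalar
 $1+\langle\nu,\a^\vee\rangle-\nu(E)$ \cite{K61}.
\end{itemize}

\subsection{The second fundamental form of $X$}

\begin{lem}\label{lem:roots}
Let $v\in\widehat Z$ and $u\in T$. Each of the following conditions implies that
$u\in\g_{-1}$.
\begin{itemize}
\item[(i)] $\II(u,u)=0$.
\item[(ii)] $\II(v,u)\in\II(S^2\g_{-1})$.
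\item[(iii)] $\II(u,w)\in\II(v,T)$ for every $w\in T_v\widehat Z$.
\end{itemize}
\end{lem}

\begin{proof}
We may take $v=f_\a$. Let $B_0$ be the standard Borel subgroup of $G_0$. Each
condition defines a closed $B_0$-stable cone in $T$. Suppose that this cone is
not contained in $\g_{-1}$. Taking a limit under $\exp(\C E)$, we see that it
contains a nonzero vector of some $\g_{-j}$, $j\ge2$. By (F1) and Borel's fixed
point theorem, it contains $f_\b$, where $\b$ is the lowest root of degree $j$.
So it is enough to show that $u=f_\b$ violates all three conditions.

First, $\b$ is long. To see this, descend from $\theta$ to a simple root by
simple reflections. Since $\a$ is long, each step lowers the degree by at most
one. So there is a long root of degree $j$, and the extreme weight $-\b$ of
$\g_{-j}$ is at least as long.

For simple $\c\ne\a$, the difference $\b-\c$ is not a root, and so
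$\langle\b,\c^\vee\rangle\le0$. Some simple root pairs positively with $\b$.
Hence $\langle\b,\a^\vee\rangle=1$, and $\b-\a$ is a long root of positive
degree. Choose a simple root $\c$ with $\langle\b-\a,\c^\vee\rangle>0$. Then
$\c\ne\a$, and so also $\c\ne\b-\a$. A long root other than $\pm\c$ pairs with
$\c^\vee$ to give $0$ or $\pm k$, where $k=|\a|^2/|\c|^2$. Thus
$0\ge\langle\b,\c^\vee\rangle=k+\langle\a,\c^\vee\rangle$, which forces
\[
 \langle\a,\c^\vee\rangle=-k,\qquad\langle\b,\c^\vee\rangle=0 .
\]
In particular, $\b+\c$ is not a root.

(i) Since $\langle\l,\b^\vee\rangle=j\ge2$, we have $f_\b^2v_\l\ne0$. As $2\b$
is not a root, $\II(f_\b,f_\b)\ne0$.

(ii) The vector $f_\b v_\l$ has weight zero for the $\mathfrak{sl}_2$ of $\a$.
Moreover $e_\a f_\b v_\l$ is a nonzero multiple of $f_{\b-\a}v_\l\ne0$. Hence
$f_\a f_\b v_\l\ne0$. As $\a+\b$ is not a root, $\II(f_\a,f_\b)\ne0$. This vector
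lies in the image of $V_{j+1}$, whereas $\II(S^2\g_{-1})$ lies in the image of
$V_2$.

(iii) Let $w=[f_\c,f_\a]\in T_v\widehat Z$. Since $f_\c v_\l=0$ and
$[f_\c,f_\b]=0$,
\[
 \II(w,f_\b)=f_\c\cdot\II(f_\a,f_\b).
\]
This is nonzero, because $\II(f_\a,f_\b)$ is a nonzero weight vector of the
$G_0$-module $N$ and $\langle\l-\a-\b,\c^\vee\rangle=k>0$. Its weight is
$\l-\a-(\b+\c)$. But every weight of $\II(f_\a,T)$ is $\l-\a-\delta$ for a root
$\delta$.
\end{proof}

Let $Y$ have the second fundamental form of $X$. By (i),
$D=\varphi(\g_{-1})$. Take $v\in\widehat Z$ and $w\in T_v\widehat Z$. From
(\ref{eqn:key}) and (iii) we get $A(v)v\in\g_{-1}$. Differentiating this along
$\widehat Z$ gives $A(v)w+A(w)v\in\g_{-1}$. From (\ref{eqn:key}) and (ii) we get
$2A(w)v-A(v)w\in\g_{-1}$. So $A(v)w$ and $A(w)v$ both lie in $\g_{-1}$. By
(\ref{eqn:bracket}) and (\ref{eqn:second}),
\begin{equation}\label{eqn:relations}
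 [\t v,\t w]\in D \qquad\hbox{and}\qquad \t v\,\t vf\in Df .
\end{equation}

\subsection{The symbol of $Y$}
Assume now that $D$ is bracket generating. Set $D^1=D$ and
$D^{j+1}=D^j+[D,D^j]$. After shrinking $Y$, these are subbundles, and the last
is $TY$. At each point, $\bigoplus D^j/D^{j-1}$ is a graded Lie algebra generated
by $D\simeq\g_{-1}$. By (\ref{eqn:relations}) and (F2), it is a quotient of
$\g_-$. Both have dimension $n$, so they are isomorphic.

Choose a basis of $\g_-$ consisting of iterated brackets of elements $a$ of
$\g_{-1}$, and form the same brackets of the fields $\t a$. This defines a linear
map $\xi$ from $\g_-$ to vector fields on $Y$. It frames $TY$, sends $\g_{-j}$
into $D^j$, and satisfies
\begin{equation}\label{eqn:xi}
 [\xi(a),\xi(b)]\equiv\xi([a,b])\ \bmod D^{i+j-1},
 \qquad a\in\g_{-i},\ b\in\g_{-j}.
\end{equation}

Let $W^k$ be the span of the derivatives $\t a_1\cdots\t a_rf$, with $r\le k$
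and $a_i\in\g_{-1}$. After shrinking $Y$ again, the $W^k$ are vector bundles.
Differentiation along $D^j$ maps sections of $W^k$ to sections of $W^{k+j}$. So
the largest $W^k$ is constant, and is the linear span $W$ of $\widehat Y$. At
each point, $\gr W=\bigoplus W^k/W^{k-1}$ is a graded $\g_-$-module generated by
$f$. By (\ref{eqn:relations}), $v^2$ kills this generator for every
$v\in\widehat Z$. By (F3), $\gr W$ is a quotient of $V$. This proves the
inequality in Theorem \ref{thm:GP}.

Suppose that $\dim W=\dim V$, so that $\gr W\simeq V$ at each point. Choose a
basis of $V$ consisting of monomials $a_1\cdots a_rv_\l$, $a_i\in\g_{-1}$. Define
a frame $e:Y\to\mathrm{Isom}(V,W)$ by
$e(a_1\cdots a_rv_\l)=\t a_1\cdots\t a_rf$. Then $ev_\l=f$, and $e$ induces the
isomorphism of modules $V\to\gr W$. Grade $\mathfrak{gl}(V)$ by
$\operatorname{ad}E$. The Maurer--Cartan form $\w=e^{-1}de$ satisfies
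\begin{equation}\label{eqn:symbol}
 \w(\xi(a))=a+(\hbox{terms of degree}>-i),\qquad a\in\g_{-i}.
\end{equation}

\subsection{Normalizations}
From (\ref{eqn:symbol}) onward the argument is the cohomological one of
\cite{HY03,LR12,DMM21}. We include it for completeness.

Write $\mathfrak{gl}(V)=\g\oplus\C\,\mathrm{Id}\oplus\Gamma$ as $\g$-modules. By
Schur's lemma, $\Gamma$ has no trivial summand. The values of the fundamental
weights on $E$ are entries of the inverse Cartan matrix, and are positive. The
diagonal entry $\l(E)$ exceeds $1$ unless $X$ is a projective space or a quadric.
Consequently $\nu(E)>\langle\nu,\a^\vee\rangle$ for every nonzero dominant weight
$\nu$. By (F4), $H^1(\g_-,\Gamma)$ vanishes in all degrees $k\ge1$.

Let $\chi(a)$ be the $\Gamma$-component of $\w(\xi(a))$. Suppose, for some
$k\ge1$, that $\chi(a)$ has only components of degree at least $k-i$ whenever
$a\in\g_{-i}$. By (\ref{eqn:symbol}) this holds for $k=1$. Let $\chi_k(a)$ be the
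component of degree $k-i$. Evaluate $d\w=-\w\wedge\w$ on $\xi(a),\xi(b)$, with
$a\in\g_{-i}$ and $b\in\g_{-j}$, and take the $\Gamma$-component of degree
$k-i-j$. The derivatives of $\chi$, the terms quadratic in $\chi$, and the terms
involving both $\chi$ and an error in (\ref{eqn:xi}) or (\ref{eqn:symbol}) all
have higher degree. What remains is
\[
 [a,\chi_k(b)]-[b,\chi_k(a)]-\chi_k([a,b])=0 .
\]
So $\chi_k$ is a cocycle of degree $k$. Hence $\chi_k(a)=[a,\sigma]$ for a
holomorphic function $\sigma$ with values in the degree $k$ part of $\Gamma$.

Replace $e$ by $e\exp(-\sigma)$. This adds $[\sigma,a]$ to $\w(\xi(a))$, modulo
terms of degree greater than $k-i$. It therefore removes $\chi_k$, and preserves
(\ref{eqn:symbol}). It also preserves $ev_\l=f$, since $\sigma v_\l=0$.

After finitely many steps, $\w$ takes values in $\g\oplus\C\,\mathrm{Id}$. Then
$e$ takes values in a single coset $e_0\cdot\C^*G$, and $Y=\{[ev_\l]\}$ lies in
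$e_0X$. As $\dim Y=\dim X$, Theorem \ref{thm:GP} follows. \qed

\subsection{The proof of Theorem \ref{thm:order}}
On $X$, brackets of length at most $\mu$ of sections of $D$ span the tangent
space. By Lemma \ref{lem:jets} the same is true on $Y$. (For $\mu=1$ we simply
have $D=TY$.) So (a) follows from Theorem \ref{thm:GP}.

For (b), we first show that $\ell\ge\mu+1$. Normalize the inner product so that
$|\a|^2=|\theta|^2=2$. Then $\nu(E)=(\nu,\l)$ for every weight $\nu$. Let $\l^*$
be the highest weight of $V^*$. We have
\[
 q=(\l+\l^*,\l)=\tfrac12|\l+\l^*|^2,\qquad 2\mu=(\l+\l^*,\theta).
\]
By the Cauchy--Schwarz inequality, $q\ge\mu^2$, with equality only if
$\l+\l^*=\mu\theta$. Since $\l$ and $\l^*$ are fundamental, equality leaves two
cases. Either $\mu=q=1$ and $X=\P V$, or $\mu=2$ and $\l=\theta$. Both are
excluded, so $q>\mu^2$. The $k$-th osculating space at $[v_\l]$ lies in
$V_0\oplus\cdots\oplus V_{k\mu}$. Hence $\ell\mu\ge q$, and $\ell>\mu$.

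If $Y$ agrees with $X$ to order $\ell$, then its $\ell$-th osculating space is
$V$. So $Y$ lies in no hyperplane, and (a) applies.

Finally, let $\pi:V\to V$ be a projection onto the $(\ell-1)$-st osculating space
at $[v_\l]$. For $p\in X$ near $[v_\l]$, the map $\pi$ is injective on the
$(\ell-1)$-st osculating space at $p$. It therefore coincides on that space with
an element of $\mathrm{GL}(V)$. So the image under $\pi$ of a neighborhood of
$[v_\l]$ agrees with $X$ to order $\ell-1$. It lies in a hyperplane, and $X$ does
not. \qed

\subsection{The adjoint varieties}
Let $V=\g$, with $\g$ not of type $A$ or $C$. Then $\g_{-2}=\C f_\theta$ and
$v_\l=e_\theta$. By (F3), the kernel of $\II$ on $S^2\g_{-1}$ is spanned by the
$v^2$, $v\in\widehat Z$, and its image is $V_2/\g_{-2}v_\l$. Since
$[f_\theta,e_\theta]$ is a nonzero multiple of $E$, the form $\II$ maps
$\g_{-1}\otimes\g_{-2}$ isomorphically onto $V_3=\g_{-1}$, and $S^2\g_{-2}$
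isomorphically onto $V_4=\g_{-2}$. Thus
\begin{equation}\label{eqn:adjII}
 \hbox{$|\II|$ consists of all quadrics on $T$ vanishing on $\widehat Z$,
 \ and \ $1+n+\dim|\II|=\dim\g$.}
\end{equation}
By \S\ref{sec:SL}, this also holds for $\mathfrak{sl}_{m+1}$, $m\ge2$, if we put
$\g_{-1}=T_1\oplus T_2$ and $Z=\P T_1\sqcup\P T_2$.

\begin{proof}[Proof of Corollary \ref{cor:adjoint}]
Here $D$ has corank one. If it is not integrable, then it is bracket generating.
By (\ref{eqn:adjII}) the span of $Y$ has dimension at least $\dim\P\g$, so
Theorem \ref{thm:GP} applies. If $D$ is integrable, let $\Sigma$ be a leaf. By
(\ref{eqn:relations}) we have $|\II_\Sigma|\subset I_2(Z)$. Equality holds
because $|\II_\Sigma|$ contains the restriction of $|\II_Y|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flex}]
Let $Q:\g_{-1}\to I_2(Z)^*$ be the tautological quadratic map, and put
$V'=\C\oplus\g_{-1}\oplus I_2(Z)^*$. For a holomorphic curve $g(\tau)$ in
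$\mathrm{Hom}(V',\g)$, let $Y$ be parametrized near $(0,0)$ by
\[
 f(\tau,u)=g(\tau)\bigl(1,u,Q(u)\bigr),\qquad u\in\g_{-1}.
\]
The second osculating space at $(0,0)$ is
\[
 g(0)V'+g'(0)(\C\oplus\g_{-1})+\C\,g''(0)(1,0,0).
\]
By (\ref{eqn:adjII}) we have $\dim V'+(1+\dim\g_{-1})+1=\dim\g$. So, for a
general $2$-jet of $g$, this space is $\g$. Then $Y$ is a submanifold, and
$\dim|\II_Y|=\dim|\II|$ near $(0,0)$. The second derivative of $f$ vanishes in
each direction $v\in\widehat Z$. By (\ref{eqn:adjII}), $Y$ has the second
fundamental form of the adjoint variety.

The leaves of $D$ are the level sets of $\tau$, and they span the spaces
$g(\tau)V'$. The curve that these spaces trace in the Grassmannian is therefore a
projective invariant of $Y$. This curve is arbitrary, apart from an open
condition on its $2$-jet, whereas $\mathrm{PGL}(\g)$ has finite dimension. Taking
$g$ polynomial gives algebraic examples.
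\end{proof}

\section{Concluding remarks}\label{sec:conclusions}

Three questions are not settled here.
\begin{itemize}
\item Outside type $A$, Corollary \ref{cor:adjoint} reduces the classification
 at order two to that of the submanifolds with second fundamental form
 $I_2(Z)$. Which are they?
\item In Theorem \ref{thm:GP}, suppose that the span of $Y$ is smaller than
 $\P V$. Must $\overline Y$ be a linear projection of $X$?
\item What holds for short roots, and for parabolic subgroups that are not
 maximal? The varieties $X_r$, $3\le r\le m$, have bracket generating asymptotic
 distributions and spans of the correct dimension. So Theorem \ref{thm:GP} does
 not extend unchanged to non-maximal parabolic subgroups.
\end{itemize}

\end{document}
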